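\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks
\begin{document}

\title[Endpoint Coulomb--Sobolev inequalities]{Optimizers and sharp constants\\ for endpoint Coulomb--Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optimizers of the inequality
\[
\int_{\R^d}|u|^{\frac{2(2qs+\alpha)}{2s+\alpha}}\le C\|u\|_{\dot H^s(\R^d)}^{\frac{2\alpha}{2s+\alpha}}
\Bigl(\iint_{\R^d\times\R^d}\frac{|u(x)|^q|u(y)|^q}{|x-y|^{d-\alpha}}\dif x\dif y\Bigr)^{\frac{2s}{2s+\alpha}},
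\]
the endpoint excluded from the existence theorem of Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen. We prove that the best constant is achieved if $\alpha\ge d-1$, $1<q\le2$ and $q(d+1-2s)<2d$, which covers Lions' inequality in $\R^3$. For the refined Sobolev inequality, $q=\frac{d+\alpha}{d-2s}$, we show that it is never achieved if $\alpha<2s$. For $s=1$ the refined Sobolev inequality has optimizers if and only if $\alpha\ge2$. They are then exactly the Aubin--Talenti functions, and the constant is explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction.}
Let $d\in\N$, $s>0$, $0<\alpha<d$ and $q\ge1$. The fractional Coulomb--Sobolev space $\mathcal E^{s,\alpha,q}(\R^d)$ consists of the functions $u:\R^d\to\R$ for which
\[
E(u)=\int_{\R^d}|\xi|^{2s}|\widehat u(\xi)|^2\dif\xi,\qquad
D(u)=\iint_{\R^d\times\R^d}\frac{|u(x)|^q|u(y)|^q}{|x-y|^{d-\alpha}}\dif x\dif y
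\]
are finite. The Fourier transform is unitary, with $E(u)=\int|\nabla u|^2$ for $s=1$. Throughout the paper,
\[
p=\frac{2(2qs+\alpha)}{2s+\alpha},\qquad \theta=\frac{\alpha}{2s+\alpha},\qquad 2^*=\frac{2d}{(d-2s)_+},\qquad N(u)=\int_{\R^d}|u|^p .
\]
Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen \cite[Theorem 3.1]{BGMMV} proved that
\begin{equation}\label{e-end}
N(u)\le C_*\,E(u)^\theta D(u)^{1-\theta}\qquad\forall u\in\mathcal E^{s,\alpha,q}(\R^d).
\end{equation}
We let $C_*$ be the best constant. The case $d=3$, $s=1$, $\alpha=q=2$ is the inequality of P.-L.~Lions \cite{Lions},
\begin{equation}\label{e-Lions}
\int_{\R^3}|u|^3\le C_*\Bigl(\int_{\R^3}|\nabla u|^2\Bigr)^{1/2}\Bigl(\iint_{\R^3\times\R^3}\frac{u(x)^2u(y)^2}{|x-y|}\dif x\dif y\Bigr)^{1/2},
\end{equation}
and the cases $q=2$ and $s=1$ are due to \cite{BFV} and \cite{MMVS} respectively.

The main theorem of \cite{BGMMV} concerns $q(d-2s)\ne d+\alpha$. It states that the $L^r$ norm, $r<\infty$, obeys a scaling invariant bound by $E$ and $D$ exactly when $r$ lies between $p$ and $2^*$, and that the best constant is achieved when $r$ lies \emph{strictly} between them. The endpoint $r=2^*$ is the Sobolev inequality. At the endpoint $r=p$ the existence proof breaks down. Indeed, the exponents in \eqref{e-end} add up to one, so a sum of many distant copies of an almost optimal function is again almost optimal, and optimizing sequences can vanish.

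Mallick and Nguyen \cite{MN1,MN2} have since extended the inequalities to Sobolev norms that are not based on $L^2$. Among \emph{radial} functions $p$ is no longer an endpoint if $\alpha>1$ and $q(d-2s)\neq d+\alpha$. In that class optimizers and higher critical points are known \cite{IR,MMVS,BGMMV,MMP}. Without symmetry, we know of no result on the attainment of $C_*$ beyond the elementary case of Remark~\ref{r-CS}.

This paper contains three such results:
\begin{itemize}
\item the existence theorem of \cite{BGMMV} extends to the endpoint in a range of parameters that contains \eqref{e-Lions};
\item for $q(d-2s)=d+\alpha$, $s=1$ and $\alpha\ge2$, the constant $C_*$ and all optimizers are determined;
\item for $q(d-2s)=d+\alpha$ and $\alpha<2s$ there is no optimizer.
\end{itemize}

\subsection{Endpoint Coulomb--Sobolev inequalities.}

\begin{thm}[Existence at the endpoint]\label{t-exist}
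Let $d\in\N$, $s>0$ and $0<\alpha<d$. Assume that
\begin{equation}\label{e-hyp}
\alpha\ge d-1,\qquad 1<q\le2,\qquad q(d+1-2s)<2d .
\end{equation}
Then the best constant in \eqref{e-end} is achieved by a function in $H^s(\R^d)\cap L^q(\R^d)$. In particular, \eqref{e-Lions} has an optimizer in $H^1(\R^3)$.
\end{thm}

The last condition in \eqref{e-hyp} is automatic if $s>1/2$. For $d\ge2$ and $q=2$ the theorem thus covers the Coulomb kernel $|x-y|^{-1}$ for all $s>1/2$. The proof averages over translates of a cut-off. This idea comes from the work of Frank, Killip and Nam \cite{FKN} on the liquid drop model and of Frank, Nam and Van Den Bosch \cite{FNV} on the ionization problem.

\subsection{Refined Sobolev inequalities.}
If $s<d/2$ and $q=\frac{d+\alpha}{d-2s}$, then $p=2^*$ and \eqref{e-end} is the refined Sobolev inequality of \cite[Theorem 1.2]{BGMMV}. Here $\mathcal E^{s,\alpha,q}(\R^d)=\dot H^s(\R^d)$ by the Hardy--Littlewood--Sobolev (HLS) inequality. The existence of optimizers was posed as an open problem in \cite[Section 1.5.5]{MMVS} for $s=1$ and in \cite[Section 1.3]{BGMMV} for general $s$.

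\begin{thm}[Sharp refined Sobolev inequality]\label{t-sharp}
Let $d\ge3$, $2\le\alpha<d$ and $q=\frac{d+\alpha}{d-2}$. For every $u\in\dot H^1(\R^d)$,
\begin{equation}\label{e-sharp}
\Bigl(\int_{\R^d}|u|^{\frac{2d}{d-2}}\Bigr)^{1+\frac\alpha2}
\le\frac{\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\,\Gamma(\frac\alpha2)}
\Bigl(\frac1{d(d-2)}\int_{\R^d}|\nabla u|^2\Bigr)^{\frac\alpha2}D(u).
\end{equation}
Equality holds if and only if $u(x)=c(\lambda^2+|x-x_0|^2)^{-\frac{d-2}2}$ with $c\in\R$, $\lambda>0$ and $x_0\in\R^d$.
\end{thm}

\begin{thm}[Nonexistence for $\alpha<2s$]\label{t-non}
Let $d\in\N$, $0<\alpha<2s<d$ and $q=\frac{d+\alpha}{d-2s}$. Then the best constant in \eqref{e-end} is not achieved.
\end{thm}

Together these theorems settle the problem of \cite{MMVS}: \emph{for $s=1$ the refined Sobolev inequality has an optimizer if and only if $\alpha\ge2$.} By contrast, the non-endpoint refinements always have optimizers \cite[Theorem 1.3]{BGMMV}. For $s=1$ and $\alpha\ge2$ they are geometric means of \eqref{e-sharp} and the Sobolev inequality, so Theorem~\ref{t-sharp} identifies their constants and optimizers too.

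\begin{remark}\label{r-CS}
For $\alpha=2s$, inequality \eqref{e-end} follows from the duality of $\dot H^s$ and $\dot H^{-s}$, as in Lions' proof. If also $q=\frac{d+2s}{d-2s}$, this argument gives equality at $(1+|x|^2)^{-(d-2s)/2}$; compare Dolbeault and Jankowiak \cite{DJ}. The new part of Theorem~\ref{t-sharp} is therefore $\alpha>2$.
\end{remark}

\begin{remark}
Let $U(x)=(1+|x|^2)^{-(d-2)/2}$ and $N(u)=N(U)$. Theorem~\ref{t-sharp} and Lieb's sharp HLS inequality \cite{Lieb} give
\[
\bigl(E(U)/E(u)\bigr)^{\alpha/2}\le D(u)/D(U)\le1 .
\]
Thus the Sobolev deficit controls the HLS deficit of every order $\alpha\ge2$.
\end{remark}

Symmetrizing $u$ does not prove \eqref{e-sharp}, because it moves $E$ and $D$ in opposite directions. Instead we invert $u$ about each point and derive a differential inequality from the distribution function of the result. The use of distribution functions of invariant quantities is inspired by Nicola and Tilli \cite{NT} and by Kulikov \cite{Ku}. The link with $E$ is the classical vector field method for Hardy inequalities, applied to averages of the fields $(x-y)/|x-y|^2$ (compare \cite{HHLT}), here with weights that depend on $u$.

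\subsection{Open questions.}
\subsubsection{Other orders.}
For the refined Sobolev inequality only the case $s\ne1$, $\alpha>2s$ remains undecided. We expect $(1+|x|^2)^{-(d-2s)/2}$ to be optimal there.

\subsubsection{The range of Theorem~\ref{t-exist}.}
Theorem~\ref{t-non} shows that \eqref{e-end} does not always have optimizers, but we do not claim that \eqref{e-hyp} is optimal. The case $s=1/2$, $q=2$ lies on the boundary of \eqref{e-hyp} and is not covered.

\subsection{Outline.}
Sections~\ref{s-exist}, \ref{s-sharp} and~\ref{s-non} prove the three theorems in turn and are independent of each other. A localization estimate is deferred to Appendix~\ref{s-app}.

\subsection{Notation.}
We write $f\lesssim g$ for $f\le Cg$, and $f\simeq g$ for a two-sided bound. In Sections~\ref{s-sharp} and~\ref{s-non} the constant may depend on the fixed function $u$. We put $\omega=|B_1|$. Unspecified integrals are over $\R^d$.

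\section{Existence at the endpoint: Proof of Theorem~\ref{t-exist}}\label{s-exist}

Assume \eqref{e-hyp}. Then $q(d-2s)<2d-q<d+\alpha$, and consequently
\[
q\le 2<p<2^*,\qquad q<\tfrac{2dq}{d+\alpha}<2^* .
\]
Let $Y=H^s(\R^d)\cap L^q(\R^d)$ and $M(u)=\int|u|^q$. The Hausdorff--Young inequality gives $\|u\|_{H^s}^2\lesssim E(u)+M(u)^{2/q}$. By the Sobolev embedding and scaling, for $q<r<2^*$,
\begin{equation}\label{e-GN}
\int|u|^r\lesssim E(u)^{\gamma_1}M(u)^{\gamma_2},\qquad
\gamma_1=\frac{d(r-q)}{2d-q(d-2s)},\quad\gamma_2=\frac{2d-r(d-2s)}{2d-q(d-2s)} .
\end{equation}
Both exponents are positive and $\gamma_1+\gamma_2=1+2s\gamma_1/d>1$. The HLS inequality and \eqref{e-GN} with $r=\frac{2dq}{d+\alpha}$ show that $Y\subset\mathcal E^{s,\alpha,q}(\R^d)$ and that
\begin{equation}\label{e-Mlow}
E(u)=D(u)=1\quad\Longrightarrow\quad M(u)\gtrsim1 .
\end{equation}
From now on $\gamma_1,\gamma_2$ correspond to $r=p$. For $0\le\eps\le\frac12$ put
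\begin{gather*}
a_1=(1-\eps)\theta+\eps\gamma_1,\qquad a_2=(1-\eps)(1-\theta),\qquad a_3=\eps\gamma_2,\\
\Pi_\eps=E^{a_1}D^{a_2}M^{a_3},\qquad C_\eps=\sup_{Y\setminus\{0\}}N/\Pi_\eps .
\end{gather*}
By \eqref{e-end} and \eqref{e-GN}, $C_\eps$ is finite. The quotient $N/\Pi_\eps$ is invariant under dilations and multiplication by constants, and $a_1+a_2+a_3\ge1$.

\begin{lem}\label{l-dense}
We have $C_0=C_*$ and $\liminf_{\eps\to0}C_\eps\ge C_*$.
\end{lem}

\begin{proof}
Let $u\in\mathcal E^{s,\alpha,q}(\R^d)$, and let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ near the origin. The high frequency part of $u$ is in $H^s$, and every derivative of its low frequency part is bounded by a multiple of $\|u\|_p$. Hence $\|\chi u\|_{H^s}\lesssim E(u)^{1/2}+\|u\|_p$. By scaling, $u_R=\chi(\cdot/R)u\in Y$ satisfies
\[
E(u_R)^{1/2}\lesssim E(u)^{1/2}+R^{\frac d2-s-\frac dp}\|u\|_p ,
\]
which is bounded as $R\to\infty$. Thus $|\xi|^s\widehat{u_R}\rightharpoonup|\xi|^s\widehat u$ in $L^2$. By Mazur's lemma, $E$ converges to $E(u)$ along suitable convex combinations of the $u_R$ with $R\to\infty$. Along these, $N$ and $D$ converge by dominated convergence. So $C_0=C_*$. The second claim follows because $\Pi_\eps\to\Pi_0$ pointwise on $Y\setminus\{0\}$.
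\end{proof}

\begin{lem}\label{l-att}
If $C_\eps$ has an optimizing sequence $(u_k)$ that is bounded in $Y$ and satisfies $\inf_kN(u_k)>0$, then $C_\eps$ is achieved in $Y$. Such a sequence exists if $\eps>0$.
\end{lem}

\begin{proof}
We follow \cite{BFV}. A bounded sequence in $H^s$ whose $L^p$ norms are bounded below, $2<p<2^*$, has a nonzero weak limit up to translations and a subsequence \cite[Lemmas 2.1 and 2.3]{BFV}. So we may assume that $u_k\to u\ne0$ weakly in $Y$ and almost everywhere. Then
\[
T(u_k)=T(u)+T(u_k-u)+o(1)\qquad\text{for }T=E,M,N,
\]
by weak convergence and the Brezis--Lieb lemma \cite{BL}. For $T=D$ the inequality ``$\ge$'' holds for any almost everywhere convergent sequence with $D(u_k)$ bounded \cite[Section 4]{MMVS}. Since $a_1+a_2+a_3\ge1$, H\"older's inequality gives
\[
N(u)+N(u_k-u)=C_\eps\Pi_\eps(u_k)+o(1)\ge C_\eps\Pi_\eps(u)+C_\eps\Pi_\eps(u_k-u)+o(1).
\]
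As $C_\eps\Pi_\eps(u_k-u)\ge N(u_k-u)$, the function $u$ is an optimizer.

If $\eps>0$, normalize an optimizing sequence by $E(u_k)=M(u_k)=1$. Then \eqref{e-end} yields $N(u_k)\simeq D(u_k)^{a_2}\gtrsim N(u_k)^{1-\eps}$, so $N(u_k)$ is bounded below.
\end{proof}

The main point is the following bound.

\begin{prop}\label{p-mass}
Let $0<\eps\le\frac12$ and let $u$ be an optimizer for $C_\eps$ with $E(u)=D(u)=1$. Then $M(u)\le C$, with $C$ independent of $\eps$.
\end{prop}

\begin{proof}
Let $\sigma=a_1+a_2+a_3\ge1$ and $\vartheta_i=a_i/\sigma$. Note that $\vartheta_2\gtrsim1$. If $v\in Y$ and $|v|\le|u|$, then optimality and the arithmetic-geometric mean inequality give
\begin{equation}\label{e-lin}
\frac{N(v)}{N(u)}\le\Bigl(\frac{N(v)}{N(u)}\Bigr)^{1/\sigma}\le\vartheta_1E(v)+\vartheta_2D(v)+\vartheta_3\frac{M(v)}{M(u)} .
\end{equation}
Fix a nonnegative $\varrho\in C_c^\infty(B_1)$ with integral $1$. For $L\ge2$ and $t\in\R^d$, let $\chi=\mathbf 1_{B_L}*\varrho$ and $v_t=\chi(\cdot-t)u$. We claim that
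\begin{equation}\label{e-loc}
\int E(v_t)\dif t\le|B_L|\,E(u)+CL^{d-1}\bigl(E(u)+M(u)^{2/q}\bigr).
\end{equation}
This is proved in Appendix~\ref{s-app}. Put $\lambda=d-\alpha\in(0,1]$ and $f=|u|^q$. Since $\mathbf 1_{B_{L-1}}\le\chi\le\mathbf 1_{B_{L+1}}$,
\begin{gather*}
\int N(v_t)\dif t\ge|B_{L-1}|N(u),\qquad\int M(v_t)\dif t\le|B_{L+1}|M(u),\\
\int D(v_t)\dif t\le|B_{L+1}|-I_L,\qquad I_L=\iint\frac{f(x)f(y)}{|x-y|^\lambda}\,|B_{L+1}(x)\setminus B_{L+1}(y)|\dif x\dif y .
\end{gather*}
Integrate \eqref{e-lin} with $v=v_t$ over $t$. The terms of order $L^d$ cancel because $\sum\vartheta_i=1$, and we are left with $I_L\lesssim L^{d-1}(1+M(u)^{2/q})$. As $L\to\infty$, $L^{1-d}|B_{L+1}(x)\setminus B_{L+1}(y)|$ tends to $c_d|x-y|$ with $c_d>0$. By Fatou's lemma,
\[
I:=\iint f(x)f(y)|x-y|^{1-\lambda}\dif x\dif y\lesssim1+M(u)^{2/q}.
\]
H\"older's inequality now gives $M(u)^2\le D(u)^{1-\lambda}I^\lambda\lesssim1+M(u)^{2\lambda/q}$. Since $M(u)$ is finite and $\lambda\le1<q$, the bound follows.
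\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-exist}]
For $\eps>0$ let $u_\eps$ be an optimizer for $C_\eps$. Since $q(d-2s)\ne d+\alpha$, we can normalize it by $E(u_\eps)=D(u_\eps)=1$. By \eqref{e-Mlow} and Proposition~\ref{p-mass}, $M(u_\eps)\simeq1$. Hence $N(u_\eps)=C_\eps M(u_\eps)^{\eps\gamma_2}$ has lower limit at least $C_*$ as $\eps\to0$, by Lemma~\ref{l-dense}. So $(u_\eps)$ is optimizing for $C_0=C_*$ and bounded in $Y$. Lemma~\ref{l-att} with $\eps=0$ completes the proof.
\end{proof}

\section{The sharp constant: Proof of Theorem~\ref{t-sharp}}\label{s-sharp}

In this section $s=1$, $d\ge3$, $q=\frac{d+\alpha}{d-2}$ and
\[
n=\frac d2,\qquad a=\frac\alpha2\in[1,n),\qquad Z=\int(1+|\zeta|^2)^{-n-a}\dif\zeta=\frac{\pi^n\Gamma(a)}{\Gamma(n+a)} .
\]
For $0\le u\in\dot H^1(\R^d)\setminus\{0\}$ put
\[
w=u^{\frac1{n-1}},\qquad V=|\cdot|^{\alpha-d}*u^q,\qquad\psi=Z^{-1}u^{q-p}V\ \text{ on }\{u>0\},\qquad\langle f\rangle=\frac1{N(u)}\int_{\{u>0\}}fu^p .
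\]
Thus $u^p=w^d$, $u^q=w^{n+a}$ and $D(u)=ZN(u)\langle\psi\rangle$. After multiplying $u$ by a constant we may assume that
\begin{equation}\label{e-norm}
E(u)=d(d-2)N(u).
\end{equation}
Under this normalization, \eqref{e-sharp} says that $\langle\psi\rangle\ge1$.

We first work in the class $\mathcal C$ of functions $U\cdot(\phi\circ\mathcal S)$. Here $\mathcal S:\R^d\to\mathbb S^d$ is the inverse stereographic projection and $\phi$ is a polynomial that is strictly positive on $\mathbb S^d$. The map $\phi\mapsto U\cdot(\phi\circ\mathcal S)$ is an isomorphism of $H^1(\mathbb S^d)$ onto $\dot H^1(\R^d)$, so $\mathcal C$ is dense in the cone of nonnegative functions. For $u\in\mathcal C$, the function $w$ is real analytic and $w\simeq(1+|x|^2)^{-1}$.

Given $u\in\mathcal C$ and $x\in\R^d$, define a function $W_x$ by inversion about $x$:
\[
W_x(\zeta)=w(x)w(y)|x-y|^2,\qquad\text{where}\quad\zeta=\frac z{w(x)},\quad z=\frac{x-y}{|x-y|^2}.
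\]
Then $\dif\zeta=w(x)^{-d}|x-y|^{-2d}\dif y$, and $W_x$ is bounded uniformly in $x$. Put
\[
\nu_x(t)=\frac{|\{W_x>t\}|}\omega,\qquad
G_x(\ell)^{n+1}=\frac1\omega\int(W_x^{n+1}-\ell^{n+1})_+\dif\zeta=(n+1)\int_\ell^\infty t^n\nu_x(t)\dif t .
\]
We have $\nu_x(t)\le C_xt^{-n}$. The level sets of $W_x$ are null by analyticity, so $\nu_x$ is continuous. Where $\ell>0$ and $G_x(\ell)>0$, the function $G_x$ is therefore $C^1$, and
\begin{equation}\label{e-slope}
|G_x'(\ell)|^{\frac{n+1}n}=\frac{\ell^{n+1}\nu_x(\ell)^{\frac{n+1}n}}{G_x(\ell)^{n+1}} .
\end{equation}
The change of variables also gives
\begin{equation}\label{e-psi}
Z\psi(x)=\int W_x^{n+a}\dif\zeta=\omega(n+a)\int_0^\infty t^{n+a-1}\nu_x(t)\dif t .
\end{equation}

The function $U$ solves $-\Delta U=d(d-2)U^{p-1}$, so it satisfies \eqref{e-norm}. For $u=U$ one computes
\begin{equation}\label{e-bubble}
W_x(\zeta)=(1+|\zeta-x|^2)^{-1},\qquad G_x(\ell)=(1-\ell)_+,\qquad\psi\equiv1 .
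\end{equation}
In particular $U$ gives equality in \eqref{e-sharp}. The next lemma shows that, on average, $G_x$ starts no lower and falls no faster than $1-\ell$.

\begin{lem}\label{l-key}
Let $u\in\mathcal C$ satisfy \eqref{e-norm}. Then $\langle e\rangle\le1$ in each of the following cases.
\begin{enumerate}
\item[(i)] $H\in C^1([0,\infty))$ is positive, $0\le tH'(t)\le4(n-1)H(t)$, and
\[
e(x)=\frac{H(0)+\int_0^\infty t^{n+1}H'(t)\,\nu_x(t)^{\frac{n+1}n}\dif t}{(n+1)\int_0^\infty t^nH(t)\,\nu_x(t)\dif t}.
\]
\item[(ii)] $\beta>0$, $\ell(x)$ is the unique positive solution of $G_x(\ell)^{n+1}=\beta\ell^{n-1}$, and
\[
e(x)=|G_x'(\ell(x))|^{\frac{n+1}n}.
\]
\end{enumerate}
In particular, taking $H\equiv1$,
\begin{equation}\label{e-init}
\langle G_x(0)^{-(n+1)}\rangle\le1 .
\end{equation}
\end{lem}

\begin{proof}
In case (i) let $\ell\equiv1$, $\Phi(t)=(n+1)\int_0^t\tau^nH(\tau)\dif\tau$ and $\Phi_0=H(0)$. In case (ii) let $\Phi(t)=(t^{n+1}-1)_+$ and $\Phi_0=0$. Put $\Psi(t)=t\Phi'(t)-(n+1)\Phi(t)$. In case (i), $\Psi'=(n+1)t^{n+1}H'$, and so $0\le\Psi\le4(n-1)\Phi$. In case (ii), $\Psi=(n+1)\mathbf 1_{\{t>1\}}$. With $v(x)=\ell(x)/w(x)$, define
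\[
k(x,y)=\frac{v^{n+1}}{|x-y|^{2d}}\,\Phi\Bigl(\frac{w(y)|x-y|^2}v\Bigr),\qquad
h(x,y)=\frac{v^{n+1}}{|x-y|^{2d}}\,\Psi\Bigl(\frac{w(y)|x-y|^2}v\Bigr),
\]
and the following functions of $x$:
\[
K=\int k\dif y,\quad X=\frac1K\int zk\dif y,\quad\eta=\frac1K\int h\dif y,\quad
c=\frac1{\eta K}\int zh\dif y,\quad\Sigma=\frac1K\int|z-c|^2h\dif y .
\]
We set $c=0$ where $\eta=0$. In the variable $\zeta$,
\begin{equation}\label{e-K}
K=u\,\ell^{n+1}\int\Phi(W_x/\ell)\dif\zeta>0,\qquad
K\Sigma=uw^2\ell^{n+1}\int|\zeta-c/w|^2\,\Psi(W_x/\ell)\dif\zeta .
\end{equation}

\smallskip\noindent\emph{Regularity.}
Regard $v>0$ for the moment as an independent variable and write $k=\Phi_0w(y)^{n+1}|x-y|^{2-d}+k_1$. The first term yields the Newtonian potential of a smooth function. Near the diagonal, $k_1$ and $h$ are $O(|x-y|^{4-d})$ in case (i) and vanish in case (ii). At infinity they are $O(|y|^{-2d})$. These bounds are locally uniform in $(x,v)$. In case (ii), $k_1$ is locally Lipschitz in $(x,v)$, and it is $C^1$ near a given $(x,v)$ unless $y$ lies in the null set $\{w(y)|x-y|^2=v\}$. So in both cases $\int k_1\dif y$ and $\int zk_1\dif y$ are $C^1$ in $(x,v)$ and may be differentiated under the integral sign. In case (ii), $G_x(\ell)^{n+1}-\beta\ell^{n-1}$ has a negative $\ell$-derivative, so $\ell(x)$ is $C^1$ by the implicit function theorem. Hence $v$, $K$ and $X$ are $C^1$ functions of $x$.

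\smallskip\noindent\emph{A divergence identity.}
For $x\ne y$ we have $\nabla_x\log|x-y|=z$ and $\Div_xz=(d-2)|z|^2$. Therefore
\[
\nabla_xk=-(d-2)kz+h\,(2z-\nabla\log v),\qquad\Div_x(zk)=h\,z\cdot(2z-\nabla\log v).
\]
Put $T=2c-\nabla\log v$. We integrate in $y$ and take into account $\Div_x(z|x-y|^{2-d})=d\omega\,\delta_y$. This gives
\begin{equation}\label{e-gradK}
\nabla\log K=-(d-2)X+\eta T,\qquad\Div(KX)=d\omega\Phi_0w^{n+1}+K(2\Sigma+\eta\,c\cdot T).
\end{equation}
Consequently
\[
\Div X=\Lambda+(d-2)|X|^2+\eta\,(c-X)\cdot T,\qquad\text{where}\quad\Lambda=\frac{d\omega\Phi_0w^{n+1}}K+2\Sigma .
\]
With $P=\nabla\log u+(d-2)X$ and $Q=\nabla\log u+(d-2)c$, we obtain
\begin{equation}\label{e-id}
|\nabla u|^2+(d-2)\Div(u^2X)=(d-2)u^2\Lambda+u^2\bigl(|P|^2+\eta\,(Q-P)\cdot T\bigr).
\end{equation}

\smallskip\noindent\emph{The last term is nonnegative.}
In case (i), $v=1/w$, so $T=Q/(n-1)$. Since $0\le\eta\le4(n-1)$,
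\[
|P|^2+\eta\,(Q-P)\cdot T=\Bigl(1-\frac\eta{4(n-1)}\Bigr)|P|^2+\frac\eta{n-1}\Bigl|Q-\frac P2\Bigr|^2\ge0 .
\]
In case (ii), \eqref{e-K} and the choice of $\ell$ give $K=\omega uG_x(\ell)^{n+1}=\omega\beta u^2v^{n-1}$. Hence
\[
\nabla\log K=2\nabla\log u+(n-1)(2c-T).
\]
Comparison with \eqref{e-gradK} shows that $(n-1+\eta)T=P+Q$. Therefore
\[
|P|^2+\eta\,(Q-P)\cdot T=\frac{(n-1)|P|^2+\eta|Q|^2}{n-1+\eta}\ge0 .
\]

\smallskip\noindent\emph{A lower bound for $\Lambda$.}
Balls minimize the second moment among sets of given measure, so for all $\zeta_0$ and $t>0$,
\[
\int_{\{W_x>t\}}|\zeta-\zeta_0|^2\dif\zeta\ge\frac{n\,\omega}{n+1}\,\nu_x(t)^{\frac{n+1}n}.
\]
Insert this in \eqref{e-K}, using the layer cake formula in case (i) and \eqref{e-slope} in case (ii). In both cases we find $\Lambda\ge d\,w^2e$. Since $u^2w^2=u^p$, \eqref{e-id} yields
\begin{equation}\label{e-pt}
|\nabla u|^2+(d-2)\Div(u^2X)\ge d(d-2)\,e\,u^p .
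\end{equation}

\smallskip\noindent\emph{Integration.}
Let $|x|\ge2$. The points $y\in B_1$ correspond to a set of $\zeta$ of measure $\gtrsim1$ on which $W_x\ge2t_0$, with $t_0>0$ independent of $x$. Thus $G_x(t_0)\gtrsim1$. In case (i) it follows that $K\ge\omega H(0)uG_x(0)^{n+1}\gtrsim u$. In case (ii), distinguishing $\ell\le t_0$ from $\ell>t_0$, we get $K\ge\omega u\min\{G_x(t_0)^{n+1},\beta t_0^{n-1}\}\gtrsim u$. In both cases $k\lesssim w(y)^{n+1}|x-y|^{2-d}$, whence $|KX|\lesssim|x|^{1-d}$. So $|u^2X|\lesssim|x|^{3-2d}$, and the flux of $u^2X$ through $\partial B_R$ tends to $0$ as $R\to\infty$. Integrating \eqref{e-pt} and using \eqref{e-norm}, we conclude that $\langle e\rangle\le1$.
\end{proof}

\begin{prop}\label{p-Theta}
There are $\delta>0$ and a continuous function $\Theta:(0,\infty)\to(0,\infty)$, depending only on $d$ and $\alpha$, such that
\begin{equation}\label{e-Theta}
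\Theta(1)=1,\qquad\Theta(t)>1-\delta(t-1)\quad\text{for }t\ne1,
\end{equation}
and $\langle\Theta(\psi)\rangle\le1$ for every $u\in\mathcal C$ satisfying \eqref{e-norm}.
\end{prop}

\begin{proof}
\emph{Case $a=1$.} Here $Z=\omega$ and $\psi(x)=G_x(0)^{n+1}$. By \eqref{e-init} we can take $\Theta(t)=1/t$.

\smallskip\noindent\emph{Case $a>1$ and $d\ge4$.}
For $0<\sigma<1$, let $\ell_\sigma(x)$ be the level of Lemma~\ref{l-key}(ii) for $\beta(\sigma)=(1-\sigma)^{n+1}\sigma^{1-n}$. Put
\[
r_\sigma=\ell_\sigma/\sigma,\qquad R_\sigma=r_\sigma^{-\frac2{n+1}},\qquad S_\sigma=-G_x'(\ell_\sigma)\ge0 .
\]
The equation defining $\ell_\sigma$ reads
\begin{equation}\label{e-level}
G_x(\sigma r_\sigma)=(1-\sigma)\,r_\sigma^{\frac{n-1}{n+1}} .
\end{equation}
As $\sigma\to0$, it shows first that $r_\sigma$ is bounded and then that $R_\sigma\to R_0:=G_x(0)^{-2/(n-1)}$. Since $d\ge4$, we have $\frac2{n-1}\le n+1$. So \eqref{e-init}, Lemma~\ref{l-key}(ii) and H\"older's inequality give
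\begin{equation}\label{e-av}
\langle R_0\rangle\le1,\qquad\langle S_\sigma\rangle\le1 .
\end{equation}
Differentiating \eqref{e-level} in $\sigma$, for fixed $x$, we find
\[
\partial_\sigma R_\sigma=\frac{2R_\sigma(S_\sigma-R_\sigma)}{(n-1)(1-\sigma)R_\sigma+(n+1)\sigma S_\sigma}\le\frac{2(S_\sigma-R_\sigma)}{n-1+2\sigma}.
\]
The inequality holds because replacing $S_\sigma$ by $R_\sigma$ in the denominator does not decrease the fraction, whatever the sign of $S_\sigma-R_\sigma$. Integration gives
\[
(n-1+2\sigma)R_\sigma\le(n-1)R_0+2\int_0^\sigma S_\tau\dif\tau .
\]
By \eqref{e-av}, it follows that $\langle R_\sigma\rangle\le1$ for all $\sigma\in(0,1)$.

Next, $\beta(\cdot)$ is a decreasing bijection of $(0,1)$ onto $(0,\infty)$, and $\beta(\sigma)<\ell^{1-n}G_x(\ell)^{n+1}$ exactly when $\ell<\ell_\sigma$. By \eqref{e-psi} and two applications of Fubini's theorem, the first of which uses $a>1$,
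\[
\psi(x)=c_1\int_0^\infty\ell^{a-2}G_x(\ell)^{n+1}\dif\ell
=c_2\int_0^1\ell_\sigma^{\,n+a-2}|\beta'(\sigma)|\dif\sigma=\int_0^1R_\sigma^{-m}\dif\mu(\sigma).
\]
Here $m=\frac12(n+1)(n+a-2)>0$, and $c_1,c_2>0$ and the measure $\mu$ depend only on $n$ and $a$. For $u=U$ we have $R_\sigma=\psi=1$ by \eqref{e-bubble}, so $\mu$ is a probability measure. Jensen's inequality gives $\psi^{-1/m}\le\int_0^1R_\sigma\dif\mu(\sigma)$. Hence $\langle\psi^{-1/m}\rangle\le1$, and we take $\Theta(t)=t^{-1/m}$.

\smallskip\noindent\emph{Case $a>1$ and $d=3$.}
We use Lemma~\ref{l-key}(i) with
\[
H(t)=\int_0^1(1-\sigma+\sigma t)^{a-1}\sigma^{n-1}\dif\sigma .
\]
This function is $C^1$ on $[0,\infty)$ and $0\le tH'\le(a-1)H$, so it is admissible. Integrating $\partial_\sigma[(1-\sigma+\sigma t)^{a-1}\sigma^n]$ over $(0,1)$ gives
\begin{equation}\label{e-ODE}
(1-t)H'(t)=nH(t)-t^{a-1}.
\end{equation}
In terms of the Beta function, $H(0)=\mathrm B(n,a)=Z/(n\omega)$. Let $I=\int_0^1(1-t)^{n+1}H'(t)\dif t$. By \eqref{e-ODE} and an integration by parts, $I=\frac n{n+1}(I+H(0))-\mathrm B(n+1,a)$. Together with \eqref{e-psi}, this gives
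\begin{equation}\label{e-const}
I=\frac{n(a-1)}{n+a}H(0),\qquad\int_0^\infty t^{n+a-1}\nu_x(t)\dif t=\frac{nH(0)}{n+a}\,\psi(x).
\end{equation}
Fix $x$ and write $e=e(x)>0$. By Young's inequality,
\[
\nu_x(t)^{\frac{n+1}n}\ge\frac{n+1}n\,e\,\frac{1-t}t\,\nu_x(t)-\frac{e^{n+1}}n\Bigl(\frac{1-t}t\Bigr)_+^{n+1}.
\]
Multiply by $t^{n+1}H'(t)$, integrate, and use \eqref{e-ODE} and \eqref{e-const}:
\[
\int_0^\infty t^{n+1}H'\nu_x^{\frac{n+1}n}\dif t\ge(n+1)\,e\int_0^\infty t^nH\nu_x\dif t-\frac{H(0)}{n+a}\bigl((n+1)e\psi+(a-1)e^{n+1}\bigr).
\]
By the definition of $e$, the first term on the right equals the left side plus $H(0)$. Therefore
\[
\psi\ge g(e),\qquad g(t):=\frac{(n+a)t^{-1}-(a-1)t^n}{n+1}.
\]
The function $g$ is a decreasing bijection of $(0,\infty)$ onto $\R$. With $\Theta=g^{-1}$ we obtain $\langle\Theta(\psi)\rangle\le\langle e\rangle\le1$.

It remains to check \eqref{e-Theta}, with $\delta=1/a$. We have $g(1)=1$ and $g'(1)=-a$. Since $1<a<n=\frac32$, for $0<t\le2$,
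\[
(n+1)t^3g''(t)=2(n+a)-(a-1)n(n-1)t^{n+1}\ge5-\tfrac38\,2^{5/2}>0 .
\]
If $t\neq1$ and $\Theta(t)\le2$, strict convexity gives $t=g(\Theta(t))>1-a(\Theta(t)-1)$, which is \eqref{e-Theta}. If $\Theta(t)>2$, then \eqref{e-Theta} holds because $1+\delta<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sharp}]
Replacing $u\ne0$ by a multiple of $|u|$, we may assume that $u\ge0$ and that \eqref{e-norm} holds. Choose $u_k\in\mathcal C$ satisfying \eqref{e-norm} with $u_k\to u$ in $\dot H^1$. By the Sobolev and HLS inequalities, $u_k\to u$ in $L^p$ and the corresponding potentials $V_k$ converge to $V$ in $L^{2d/(d-\alpha)}$. Along a subsequence, $u_k\to u$ and $\psi_k\to\psi\in(0,\infty)$ almost everywhere on $\{u>0\}$. Proposition~\ref{p-Theta} and Fatou's lemma give
\[
1\ge\langle\Theta(\psi)\rangle\ge1-\delta(\langle\psi\rangle-1).
\]
Hence $\langle\psi\rangle\ge1$, which is \eqref{e-sharp}.

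\smallskip\noindent\emph{Cases of equality.}
By \eqref{e-bubble} and invariance, the listed functions give equality. Conversely, if $\langle\psi\rangle=1$, then \eqref{e-Theta} forces $\psi=1$ almost everywhere on $\{u>0\}$. Thus $Vu^{q-1}=Zu^{p-1}$ almost everywhere in $\R^d$. The Euler--Lagrange equation
\[
\frac{2a}{E(u)}(-\Delta u)+\frac{2q}{D(u)}Vu^{q-1}=\frac{(1+a)p}{N(u)}u^{p-1}
\]
then reduces to $-\Delta u=d(d-2)u^{p-1}$. Hence $u$ is a positive solution in $L^p$ of $u=c\,|\cdot|^{2-d}*u^{(d+2)/(d-2)}$. By the classification of Chen, Li and Ou \cite{CLO}, every such solution has the form stated in the theorem. Finally, a function in $\dot H^1$ whose modulus is smooth and positive has constant sign.
\end{proof}

\section{Nonexistence of optimizers: Proof of Theorem~\ref{t-non}}\label{s-non}

We add to a supposed optimizer its Kelvin transform in a sphere of small radius $\eps$. The two copies attract at order $\eps^{d-2s}$ and repel at order $\eps^{d-\alpha}$. Two-bubble test functions are a familiar tool; see K\"onig \cite{Ko} for their use in the Bianchi--Egnell problem. By centring the sphere at a generic point we avoid any need for regularity, positivity or decay of the optimizer.

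\begin{proof}[Proof of Theorem~\ref{t-non}]
Put $\kappa=\frac{d-2s}2=\frac dp$, and suppose that $u\ne0$ is an optimizer. By the arithmetic-geometric mean inequality,
\[
F:=E+c_1D-c_2N\ge0\ \text{ on }\dot H^s(\R^d),\qquad c_1=\frac{(1-\theta)E(u)}{\theta D(u)},\quad c_2=\frac{E(u)}{\theta N(u)},
\]
and $F(u)=0$. Let $V=|\cdot|^{\alpha-d}*|u|^q$. The Euler--Lagrange equation is
\[
(u,\phi)_{\dot H^s}=\int g\phi\quad\forall\phi\in\dot H^s(\R^d),\qquad g=\tfrac p2c_2|u|^{p-2}u-qc_1V|u|^{q-2}u .
\]
By the HLS inequality, $\rho=|u|+V^{1/(p-q)}$ belongs to $L^p$, and $|g|\lesssim\rho^{p-1}$. Hence $|\cdot|^{-2\kappa}*g=Au$ almost everywhere, with $A=A(d,s)>0$. After a translation, we may assume that the origin is an $L^p$ Lebesgue point of $u$ and $\rho$, that $u(0)\ne0$, and that
\begin{equation}\label{e-origin}
\int g(x)|x|^{-2\kappa}\dif x=Au(0),
\end{equation}
the integral being absolutely convergent.

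Below, $\eps<1$ and $r$ are integer powers of $2$, and $A_r=\{r<|x|<2r\}$. The Kelvin transform
\[
u_\eps(x)=(\eps/|x|)^{2\kappa}\,u(\eps^2x/|x|^2)
\]
preserves $N$, $D$ and $E$. For $N$ and $D$ this is a change of variables. For $E$ it follows by duality from the same change of variables in the Riesz energy of order $2s$. Our choice of origin gives
\begin{equation}\label{e-ann}
\|\rho\|_{L^p(B_{2r})}\lesssim\min\{1,r\}^\kappa,\qquad\|u_\eps\|_{L^p(A_r)}\lesssim(\eps^2/r)^\kappa .
\end{equation}
Applying H\"older's inequality on each annulus and summing, we obtain for $1<t\le p$, as $\eps\to0$,
\begin{equation}\label{e-err}
\int_{|x|>\eps}\rho^{p-t}|u_\eps|^t\lesssim(\eps^{2\kappa t}+\eps^d)|\log\eps|=o(\eps^{2\kappa}).
\end{equation}
We shall show that $F(v)<0$ for $v=u+u_\eps$ and small $\eps$.

\smallskip\noindent\emph{The attraction.}
By \eqref{e-ann}, $\eps^{-2\kappa}\int_{A_r}|gu_\eps|\lesssim\min\{1,r\}^{\kappa(p-1)}r^{-\kappa}$. This is summable over all dyadic $r$ because $p>2$. On each fixed $A_r$ we have $u(\eps^2x/|x|^2)\to u(0)$ in $L^p$. By dominated convergence for the sum over $r$, and by \eqref{e-origin},
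\begin{equation}\label{e-J}
(u,u_\eps)_{\dot H^s}=\int gu_\eps=J+o(\eps^{2\kappa}),\qquad\int_{|x|>\eps}gu_\eps=J+o(\eps^{2\kappa}),\qquad J:=Au(0)^2\eps^{2\kappa}.
\end{equation}

\smallskip\noindent\emph{The repulsion.}
Let $v_+=v\mathbf 1_{\{|x|>\eps\}}$. Since $v$ equals its own Kelvin transform,
\[
N(v)=2N(v_+),\qquad D(v)=2D(v_+)+2I,\qquad I=\iint_{|x|>\eps>|y|}\frac{|v(x)|^q|v(y)|^q}{|x-y|^{d-\alpha}}\dif x\dif y .
\]
For $r'<\eps\le r$, the contribution of $A_r\times A_{r'}$ to $I$ is at most
\[
C(r'/r)^{\frac{d-\alpha}2}\|v\|_{L^p(A_r)}^q\|v\|_{L^p(A_{r'})}^q .
\]
This follows from the HLS inequality if $r=2r'$, and from H\"older's inequality otherwise. By \eqref{e-ann}, $\|v\|_{L^p(A_r)}\lesssim\min\{1,r\}^\kappa$ for $r\ge\eps$. Moreover, $v$ has the same $L^p$ norm on $A_{r'}$ as on $A_{\eps^2/(2r')}$. As $\kappa q=\frac{d+\alpha}2$, we get
\begin{equation}\label{e-I}
I\lesssim\eps^{d-\alpha}\Bigl(\sum_r\min\{1,r\}^{\frac{d+\alpha}2}r^{-\frac{d-\alpha}2}\Bigr)^2\lesssim\eps^{d-\alpha}=o(\eps^{2\kappa}).
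\end{equation}
The last step is the only place where $\alpha<2s$ is used.

\smallskip\noindent\emph{Linearization.}
For $t>1$ and real $a,b$,
\[
\bigl||a+b|^t-|a|^t-t|a|^{t-2}ab\bigr|\lesssim|b|^t+\mathbf 1_{\{t>2\}}|a|^{t-2}b^2 .
\]
Let $f=|v_+|^q-|u|^q$. Using \eqref{e-err}, $V\le\rho^{p-q}$ and $\int_{B_\eps}\rho^p\lesssim\eps^d$, we find
\begin{align*}
N(v_+)-N(u)&=p\int_{|x|>\eps}|u|^{p-2}u\,u_\eps+o(\eps^{2\kappa}),\\
\int Vf&=q\int_{|x|>\eps}V|u|^{q-2}u\,u_\eps+o(\eps^{2\kappa}).
\end{align*}
Furthermore, $|f|\lesssim\rho^{q-1}|u_\eps|+|u_\eps|^q$ for $|x|>\eps$, and $|f|\le\rho^q$ in $B_\eps$. So the HLS inequality and \eqref{e-err}, with $t=p/q$ and $t=p$, give
\[
\Bigl|D(v_+)-D(u)-2\int Vf\Bigr|\lesssim\|f\|_{p/q}^2\lesssim(\eps^{4\kappa}+\eps^{d+\alpha})|\log\eps|^2=o(\eps^{2\kappa}).
\]
By \eqref{e-J} and the definition of $g$, these estimates combine to
\[
c_1D(v_+)-c_2N(v_+)=c_1D(u)-c_2N(u)-2J+o(\eps^{2\kappa}).
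\]
Since $E(v)=2E(u)+2J+o(\eps^{2\kappa})$, we conclude with the help of \eqref{e-I} that
\[
F(v)=2F(u)+2J-4J+o(\eps^{2\kappa})=-\bigl(2Au(0)^2+o(1)\bigr)\eps^{2\kappa}.
\]
For small $\eps$ this contradicts $F\ge0$.
\end{proof}

\appendix
\section{Proof of claim (\ref{e-loc})}\label{s-app}

By Plancherel's theorem in $t$, and since $|\widehat\chi|$ is even,
\[
\int E(v_t)\dif t=\iint|\xi+\zeta|^{2s}|\widehat\chi(\zeta)|^2|\widehat u(\xi)|^2\dif\zeta\dif\xi
=\|\chi\|_2^2\,E(u)+\iint m(\xi,\zeta)|\widehat\chi(\zeta)|^2|\widehat u(\xi)|^2\dif\zeta\dif\xi ,
\]
where $m(\xi,\zeta)=\frac12(|\xi+\zeta|^{2s}+|\xi-\zeta|^{2s})-|\xi|^{2s}$. Here $\|\chi\|_2^2\le|B_L|$.

By the last condition in \eqref{e-hyp}, we can fix $\tau\in(1,2]$ with $\tau-2s<d(\frac2q-1)$. We have $|m|\lesssim|\xi|^{2s-2}|\zeta|^2$ if $|\zeta|\le|\xi|/2$, and $|m|\lesssim|\zeta|^{2s}$ otherwise. Hence
\[
|m(\xi,\zeta)|\lesssim|\xi|^{2s-\tau}|\zeta|^\tau+\mathbf 1_{\{2s>\tau\}}|\zeta|^{2s}.
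\]
The decay of the Fourier transform of a ball gives $|\widehat\chi(\zeta)|^2\lesssim L^{d-1}|\zeta|^{-d-1}|\widehat\varrho(\zeta)|^2$. Since $\tau>1$ and $\widehat\varrho$ decays rapidly,
\[
\int|m(\xi,\zeta)|\,|\widehat\chi(\zeta)|^2\dif\zeta\lesssim L^{d-1}\bigl(1+|\xi|^{2s-\tau}\bigr).
\]
For $|\xi|\ge1$ we have $1+|\xi|^{2s-\tau}\le2|\xi|^{2s}$. By the choice of $\tau$, the function $1+|\xi|^{2s-\tau}$ belongs to $L^{q/(2-q)}(B_1)$, which means $L^\infty(B_1)$ if $q=2$. The H\"older and Hausdorff--Young inequalities therefore give
\[
\int\bigl(1+|\xi|^{2s-\tau}\bigr)|\widehat u(\xi)|^2\dif\xi\lesssim E(u)+\|u\|_q^2 ,
\]
and \eqref{e-loc} follows. \qed

\end{document}
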